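\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\newcommand{\md}{\hbox{-}\mathrm{mod}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}

\begin{document}
\title{\bf A short proof of the tame and wild theorem for modules filtered by standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of a theorem of Bautista, P\'erez and Salmer\'on: the category $\cF(\Delta)$ of any finite homological system over an algebraically closed field is either tame or wild, and it is strictly tame whenever it is tame. No bocses and no ideals of relations appear. One wildness criterion, derived from the five subspace problem, is applied twice. It reduces the theorem to Drozd's dichotomy for finite bimodule problems, and it gives a short proof of that dichotomy as well.
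\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field, acting centrally on all algebras and bimodules, and $\Lambda$ is a finite-dimensional $k$-algebra. For any algebra $R$, we write $R\md$ for the category of left $R$-modules of finite dimension over $k$. A \emph{rational algebra} is a localization $k[x]_h$ with $h\neq 0$. In a preordered set, $i\sim j$ means that $i\leq j$ and $j\leq i$.

The following notion comes from \cite{MSX}.

\begin{definition}
A \emph{homological system} $(\cP,\leq,\{\Delta_i\}_{i\in\cP})$ for $\Lambda$ is given by a finite preordered set and pairwise non-isomorphic indecomposables $\Delta_i\in\Lambda\md$ such that:
\begin{enumerate}
\item $\Hom_\Lambda(\Delta_i,\Delta_j)=0$ unless $i\leq j$;
\item $\Ext^1_\Lambda(\Delta_i,\Delta_j)=0$ unless $i\leq j$ and $i\not\sim j$.
\end{enumerate}
The full subcategory $\cF(\Delta)$ of $\Lambda\md$ consists of the modules having a finite filtration with factors among the $\Delta_i$. It contains the zero module.
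\end{definition}

The standard modules of a quasi-hereditary or standardly stratified algebra form such a system. Below, \emph{almost every} means every one outside finitely many isomorphism classes. A functor is an \emph{embedding} iff it sends indecomposables to indecomposables and non-isomorphic objects to non-isomorphic objects.

\begin{definition}\label{D:types}
Let $\cC$ be a full subcategory of $\Lambda\md$ closed under direct sums and summands. All bimodules in this definition are free of finite rank on the right.
\begin{enumerate}
\item $\cC$ is \emph{tame} iff, for each $d$, there are finitely many rational algebras $\Gamma_j$ and $\Lambda$-$\Gamma_j$-bimodules $Z_j$ such that almost every $d$-dimensional indecomposable of $\cC$ is isomorphic to some $Z_j\otimes_{\Gamma_j}L$ with $L$ simple.
\item $\cC$ is \emph{strictly tame} iff the same holds with $L$ indecomposable instead of simple, and with each $Z_j\otimes_{\Gamma_j}-$ an embedding $\Gamma_j\md\to\cC$.
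\item $\cC$ is \emph{wild} iff some $\Lambda$-$k\langle x,y\rangle$-bimodule $Z$ gives an embedding $Z\otimes-:k\langle x,y\rangle\md\to\cC$.
\end{enumerate}
\end{definition}

These are the definitions of \cite{BPS1}. For quasi-hereditary algebras, the dichotomy for $\cF(\Delta)$ was established in a special case in \cite{BKM}, and was asked for in general in \cite{K}. Bautista, P\'erez and Salmer\'on settled it for all homological systems in \cite{BPS1}(1.3). We give a new proof of their theorem, with a small addition concerning the parameter algebras.

\begin{theorem}\label{T:main}
For every homological system for $\Lambda$, the category $\cF(\Delta)$ is either tame or wild, and not both. It is tame iff it is strictly tame. In that case, strict tameness holds with all $\Gamma_j$ equal to $k[x]$.
\end{theorem}

The proof in \cite{BPS1}, with the adjustment in \cite{BPS3}\S2, is the only earlier one we know. It first replaces the system by an admissible one, using \cite{MSX}. It then passes to a ditalgebra with relations through the $A_\infty$ construction of \cite{BPS2}, which extends \cite{KKO}. Next it develops a reduction theory that keeps track of the relations, and it ends by invoking the theory of Drozd and Crawley-Boevey for seminested ditalgebras, see \cite{BSZ}. We use none of these results. The companion theorem \cite{BPS1}(1.4), on almost split sequences, is not considered here.

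Our strategy is the following. Let $D$ be the sum of the $\Delta_i$ in a minimal class of $\cP$, and let $\cF'$ be the category filtered by the remaining ones. Each module in $\cF(\Delta)$ is canonically an extension of a module in $\add D$ by a module in $\cF'$. The key point, (\ref{P:finite}), is that if $\cF(\Delta)$ is not wild, then \emph{in each dimension only finitely many indecomposables $Y\in\cF'$ have $\Ext^1_\Lambda(D,Y)\neq0$}. So the one-parameter families of $\cF'$ take no part in the extensions, apart from finitely many members in each dimension. What remains is a finite bimodule problem, to which the next statement applies. Its terms are defined in \S\ref{S:problems}.

\begin{theorem}\label{T:bimodule}
A bimodule problem which is not wild is strictly tame.
\end{theorem}

This is essentially Drozd's theorem, see \cite{D}, \cite{CB1} and \cite{CB2}; for parametrizations by whole lines, compare \cite{S}. A reader who grants it needs only \S\ref{S:problems}, (\ref{P:five}), (\ref{L:exclusive}) and \S\ref{S:systems}. We prove it nevertheless, in \S\ref{S:loop} and \S\ref{S:dichotomy}. The criterion behind (\ref{P:finite}) replaces the usual analysis of critical bocses by a comparison of quadratic and linear growth.

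Several ingredients are borrowed. Bimodule problems with a derivation, their reduction, and the induction in \S\ref{S:dichotomy} come from \cite{RK}, \cite{D} and \cite{CB2}. Removing a minimal class of $\cP$ is also the inductive step of \cite{BPS1}. Describing extensions by a bimodule, and detecting wildness by five subspaces, are standard in the theory of vector space categories, see \cite{R} and \cite{GNRSV}. The contribution of this note lies in the two applications (\ref{P:generic}) and (\ref{P:finite}) of the counting criterion (\ref{P:five}).

Besides basic module theory and basic facts on algebraic varieties, we quote only the Harada--Sai lemma, see \cite{ARS}(VI.1.3): \emph{a composition of $2^n-1$ non-isomorphisms between indecomposable modules of length at most $n$ is zero.}

\section{Bimodule problems and their representations}\label{S:problems}

In this section we fix the language and record its formal properties.

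\begin{definition}
A \emph{bimodule problem} $\cA=(A,V,\partial)$ consists of:
\begin{enumerate}
\item a finite-dimensional algebra $A=S\oplus J$, where $J$ is the radical and $S=\bigoplus_{i\in I}ke_i$, for non-zero orthogonal idempotents $e_i$ with sum $1$;
\item a finite-dimensional $A$-$A$-bimodule $V$;
\item a linear map $\partial:A\to V$ with $\partial(ab)=\partial(a)b+a\partial(b)$ and $\partial(S)=0$.
\end{enumerate}
The elements of $I$ are the \emph{points} of $\cA$.
\end{definition}

\begin{notation}
A \emph{graded space} is a finite-dimensional space $G=\bigoplus_{i\in I}G_i$. We write $k_i$ for the one-dimensional graded space at $i$. For an $S$-$S$-bimodule $U$ and graded spaces $G,H$, put
$$U(G,H)=\bigoplus_{i,j\in I}e_jUe_i\otimes_k\Hom_k(G_i,H_j).$$
Products are formed by $(a\otimes\alpha)(b\otimes\beta)=ab\otimes\alpha\beta$, and $\partial$ acts on the first factor. Each $f\in A(G,H)$ has a component $f^0\in S(G,H)$, which is a graded linear map $G\to H$. We have $(gf)^0=g^0f^0$. Since $J$ is nilpotent, $f$ is invertible iff $f^0$ is.
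\end{notation}

\begin{definition}
A \emph{representation} of $\cA$ is a graded space $M$ with an element $v_M\in V(M,M)$. For representations $M,N$, define
$$\delta:A(M,N)\to V(M,N),\qquad \delta(f)=\partial f+v_Nf-fv_M.$$
Then $\delta(gf)=\delta(g)f+g\delta(f)$. The \emph{morphisms} $M\to N$ are the $f$ with $\delta(f)=0$. This gives an additive category $\cA\md$.
\end{definition}

\begin{lemma}\label{L:transport}
\begin{enumerate}
\item If $M$ is a representation and $g\in A(M,G)$ is invertible, then $v_G=(gv_M-\partial g)g^{-1}$ makes $g$ an isomorphism $M\to G$. We call this \emph{transport along $g$}.
\item Indecomposable representations have local endomorphism algebras. Hence the Krull--Schmidt theorem holds in $\cA\md$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate. For 2, let $f$ be an idempotent endomorphism of $M$. The element $g=f^0f+(1-f^0)(1-f)$ satisfies $g^0=1$ and $gf=f^0g$. After transport along $g$, we may assume $f=f^0$. Then $\delta(f)=0$ says that $v_M$ commutes with this projection, so $M$ is the direct sum of its image and its kernel.
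\end{proof}

\begin{definition}
For an algebra $R$, an \emph{$R$-family} is a graded space $G$ with an element $v\in V(G,G)\otimes_kR$. It defines a functor $F:R\md\to\cA\md$, where $F(L)=G\otimes_kL$ carries the element obtained from $v$ by letting $R$ act on $L$, and $F(g)=1\otimes g$. We denote the family also by $F$.

The problem $\cA$ is \emph{wild} iff some $k\langle x,y\rangle$-family is an embedding. It is \emph{strictly tame} iff, for each graded space $G$, there are finitely many $k[x]$-families $F_j$, all embeddings, such that almost every indecomposable representation on $G$ is isomorphic to some $F_j(L)$. Such an $L$ is necessarily indecomposable.
\end{definition}

\begin{remark}\label{R:embedding}
Suppose that $G\neq0$ and that every morphism $f:F(L)\to F(L')$ has $f^0=1\otimes g$, with $g$ an $R$-linear map. Then $F$ is an embedding. Indeed, $g$ is invertible when $f$ is, and $f\mapsto g$ is a surjection $\End(F(L))\to\End_R(L)$ with nilpotent kernel.
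\end{remark}

\begin{remark}\label{R:dual}
Put $\cA^{op}=(A^{op},V^{op},\partial)$. Passing to dual spaces, transposing morphisms, and replacing $v_M$ by the negative of its transpose gives a duality between $\cA\md$ and $\cA^{op}\md$. It turns $R$-families into $R^{op}$-families. So $\cA$ is wild iff $\cA^{op}$ is.
\end{remark}

\section{Reductions and wildness}

In this section we describe the only reduction we need, and prove the wildness criterion.

Given a subbimodule $V'\subseteq V$, we have the problem $\cA/V'=(A,V/V',\ov\partial)$. Each representation $M$ of $\cA$ has an image $\ov M$ in $(\cA/V')\md$, and every representation of $\cA/V'$ is such an image. The morphisms $\ov M\to\ov N$ are the $f\in A(M,N)$ with $\delta(f)\in V'(M,N)$.

\begin{lemma}\label{L:quotient}
If $\cA/V'$ is wild, so is $\cA$.
\end{lemma}

\begin{proof}
Lift the coefficients of a family which is an embedding from $V/V'$ to $V$. Isomorphisms and non-trivial decompositions of the lifted representations pass to their images, so the lifted family is an embedding.
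\end{proof}

\begin{lemma}[reduction]\label{L:reduction}
Let $M_1,\dots,M_t$ be representations of $\cA$ whose images $\ov M_a$ in $(\cA/V')\md$ are indecomposable and pairwise non-isomorphic. Put $M=\bigoplus_aM_a$. Then
$$\cB=(\End(\ov M),\,V'(M,M),\,\delta)$$
is a bimodule problem with points $1,\dots,t$, and there is a full and faithful functor $\Phi:\cB\md\to\cA\md$ with the following properties.
\begin{enumerate}
\item Representations of $\cB$ on a graded space $H$ correspond to the elements of $V'(M_H,M_H)$, where $M_H=\bigoplus_aM_a\otimes_kH_a$. The functor $\Phi$ sends them to representations on the space $M_H$.
\item If $\ov N$ is isomorphic to a direct sum of copies of the $\ov M_a$, then $N$ is isomorphic to an object in the image of $\Phi$.
\item $\Phi$ carries $R$-families to $R$-families and embeddings to embeddings. In particular, if $\cB$ is wild, so is $\cA$.
\end{enumerate}
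\end{lemma}

\begin{proof}
The projections onto the $M_a$ are killed by $\delta$. By (\ref{L:transport}), they span a complement to the radical of $B=\End(\ov M)$. So $\cB$ is a bimodule problem.

We have $B(H,H')=\Hom(\ov M_H,\ov M_{H'})$, and the bimodule of $\cB$ takes the value $V'(M_H,M_{H'})$ at $(H,H')$. Let $\Phi$ send $(H,w)$ to the space $M_H$ with the element $v_{M_H}+w$. A morphism $f$ between two such representations induces a morphism of their images modulo $V'$, so it lies in $B(H,H')$. For such $f$, the condition to be a morphism is $\delta(f)+w'f-fw=0$ in both problems, with $\delta$ taken for $M_H$ and $M_{H'}$. Thus $\Phi$ is full and faithful, and 1 holds.

For 2, transport $N$ along an isomorphism $\ov N\to\ov M_H$. For 3, use the formula $v_{M_H}+w$ with coefficients in $R$.
\end{proof}

\begin{proposition}[wildness criterion]\label{P:five}
Let $c$ be a point of $\cA$, and let $e$ be a sum of some of the $e_a$ with $a\neq c$. Suppose that $(e_cJe_c)^p=0$ and $(eJe)^q=0$. If one of the spaces
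$$e_cVe/\partial(e_cAe),\qquad eVe_c/\partial(eAe_c)$$
has dimension greater than $4(p+q)$, then $\cA$ is wild.
\end{proposition}

\begin{proof}
By (\ref{R:dual}), it suffices to treat the first space. Put $W=\partial(e_cAe)$ and
$$U_0=e_cVe,\qquad U_{t+1}=(e_cJe_c)U_t+U_t(eJe).$$
Since $U_{p+q}=0$, some quotient $(U_t+W)/(U_{t+1}+W)$ has dimension at least five. Choose $u_1,\dots,u_5\in U_t$, linearly independent modulo $U_{t+1}+W$, with each $u_j\in U_te_{a_j}$ for some point $a_j$. The $a_j$ need not be distinct.

Define a $k\langle x,y\rangle$-family $F$ as follows. For a module $L$, put $F(L)_c=L^2$. At a point $a\neq c$, take one copy of $L$ for each $j$ with $a_j=a$, and let $\pi_j:F(L)_{a_j}\to L$ be the corresponding projection. Set $v_{F(L)}=\sum_ju_j\otimes\alpha_j\pi_j$, where $\alpha_1,\dots,\alpha_5:L\to L^2$ are the injections
$$\begin{pmatrix}1\\0\end{pmatrix},\quad\begin{pmatrix}0\\1\end{pmatrix},\quad\begin{pmatrix}1\\1\end{pmatrix},\quad\begin{pmatrix}1\\x\end{pmatrix},\quad\begin{pmatrix}1\\y\end{pmatrix}.$$

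Let $f:F(L)\to F(L')$ be a morphism, and mark the data of $L'$ with a prime. Multiplying $\delta(f)=0$ by $e_c$ on the left and by $e$ on the right gives
$$\partial(e_cfe)+v_{F(L')}(efe)-(e_cfe_c)v_{F(L)}=0.$$
Modulo $U_{t+1}+W$, the first term and the contributions of $f-f^0$ disappear. The independence of the $u_j$ yields
$$\alpha'_j\pi'_jf^0_{a_j}=f^0_c\alpha_j\pi_j\qquad(1\leq j\leq5).$$
So $f^0_c$ maps the image of $\alpha_j$ into that of $\alpha'_j$. For $j=1,2,3$, this forces $f^0_c=g\oplus g$ with $g:L\to L'$ linear. For $j=4,5$, it says that $g$ commutes with $x$ and $y$. As $\alpha'_j$ is injective, we get $\pi'_jf^0_{a_j}=g\pi_j$ for all $j$. Hence $f^0=1\otimes g$, and (\ref{R:embedding}) applies.
\end{proof}

\section{Problems with a loop}\label{S:loop}

In this section we suppose that $V=ks\oplus V'$, where $s\in e_iVe_i$ is non-zero and $V'$ is a subbimodule containing $\partial(A)$. We show that, unless $\cA$ is wild, the Jordan blocks of $s$ with general eigenvalue split off from all representations of bounded dimension.

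\begin{notation}\label{N:loop}
Since $V/V'$ is one-dimensional, $JV+VJ\subseteq V'$. For each representation $M$, we have $v_M\equiv s\otimes T_M$ modulo $V'$, for a unique operator $T_M$ on $M_i$. Its eigenvalues are called the \emph{eigenvalues of $M$}. Reading $\delta(f)=0$ modulo $V'$, we see that each morphism $f:M\to N$ satisfies
\begin{equation}\label{E:intertwine}
T_Nf^0_i=f^0_iT_M.
\end{equation}
Let $X$ be the $k[x]$-family on $k_i$ given by $s\otimes x$. By (\ref{E:intertwine}) and (\ref{R:embedding}), it is an embedding. We write $X_\lambda=X(k[x]/(x-\lambda))$. All of this also applies to $\cA/V''$, for any subbimodule $V''\subseteq V'$.

For any representations $M,N$, the map $\delta$ sends $J(M,N)$ into $V'(M,N)$. Put
$$C(M,N)=V'(M,N)/\delta J(M,N).$$
We call $\lambda\in k$ \emph{$n$-regular} iff $C(X_\lambda,M)=0=C(M,X_\lambda)$ for every $M$ of dimension at most $n$.
\end{notation}

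\begin{remark}\label{R:devissage}
If $F$ is an $R$-family, then $J(M,F(L))$ and $V'(M,F(L))$ are exact functors of $L$, and $\delta$ is natural in $L$. By the snake lemma, $C(M,F(-))$ vanishes on $L$ if it vanishes on the composition factors of $L$. The same is true of $C(F(-),M)$.
\end{remark}

\begin{lemma}\label{L:split}
If $\lambda$ is $n$-regular, every $M$ of dimension at most $n$ is isomorphic to some $X(L)\oplus N$, where $x-\lambda$ is nilpotent on $L$ and $\lambda$ is not an eigenvalue of $N$.
\end{lemma}

\begin{proof}
Write $M=L\oplus N$ as a graded space, where $L$ is the generalized $\lambda$-eigenspace of $T_M$ and $N_i$ is the sum of the other generalized eigenspaces. Give $N$ the corresponding diagonal block of $v_M$. Then $v_M=v+w$, where $v$ defines $X(L)\oplus N$ and $w\in V'(M,M)$ has zero $(N,N)$-block.

Put $V_0=V'$ and $V_{t+1}=JV_t+V_tJ$, and suppose that $w\in V_t(M,M)$. By (\ref{R:devissage}), the spaces $C(X(L),X(L))$, $C(X(L),N)$ and $C(N,X(L))$ are zero. Hence $w=\partial f+vf-fv$ for some $f\in J(M,M)$. Transport along $g=1+f$ replaces $v_M$ by
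$$(gv+gw-\partial g)g^{-1}=v+fwg^{-1},$$
and $fwg^{-1}\in V_{t+1}(M,M)$. Add the $(N,N)$-block of this last element to $v_N$, which does not change $T_N$, and repeat. The process ends because $V_t=0$ for large $t$.
\end{proof}

\begin{proposition}\label{P:generic}
If $\cA$ is not wild and $n\geq1$, all but finitely many $\lambda\in k$ are $n$-regular.
\end{proposition}

\begin{proof}
We use induction on $\dim V'$, the case $V'=0$ being trivial. Choose a non-zero subbimodule $V''\subseteq V'$ with $JV''=0=V''J$. Bars will refer to $\cA/V''$, which is not wild by (\ref{L:quotient}). By induction, the set $U$ of scalars which are $n$-regular for $\cA/V''$ is cofinite in $k$.

Suppose that the statement fails. Passing to $\cA^{op}$, with $-s$ in place of $s$, interchanges the two conditions defining regularity. So we may assume that, for infinitely many $\lambda\in U$, there is some $M$ of dimension at most $n$ with $C(X_\lambda,M)\neq0$.

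\medskip
\noindent\emph{Step 1: A $k[x]$-module attached to each representation.}
\medskip

Let $C_M$ be the cokernel of the $k[x]$-linear map
$$J(k_i,M)[x]\to V'(k_i,M)[x],\qquad f\mapsto\partial f+v_Mf-x\,fs.$$
Tensoring this map over $k[x]$ with the dual module $L^*$ gives the map $\delta$ which defines $C(X(L),M)$. Therefore
\begin{equation}\label{E:CM}
C(X(L),M)\cong C_M/(x-\lambda)^aC_M,\qquad\hbox{for }L=k[x]/(x-\lambda)^a.
\end{equation}
Since $V''J=0$, the module $C_M$ depends only on $\ov M$. For the same reason, any morphism $g:\ov M\to\ov N$ satisfies $\delta(g)f=0$ for $f\in J(k_i,M)$, so left multiplication by $g$ induces a map $C_M\to C_N$. Thus $\ov M\mapsto C_M$ is an additive functor on $(\cA/V'')\md$.

\medskip
\noindent\emph{Step 2: A curve on which $C$ does not vanish.}
\medskip

Apply (\ref{L:split}) to $\ov M$, and use Step 1 and (\ref{R:devissage}). We find that one of the following holds for infinitely many $\lambda\in U$:
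\begin{enumerate}
\item[(a)] $C(X_\lambda,X_\lambda)\neq0$;
\item[(b)] $C(X_\lambda,N)\neq0$ for some $N$ which does not have the eigenvalue $\lambda$ and lies on a fixed graded space $G$ of dimension at most $n$.
\end{enumerate}
Non-vanishing of $C$ is a closed condition. So in case (a) it holds on the whole curve $U$, and we put $G=k_i$. In case (b), the pairs $(\lambda,v_N)$ in question form a locally closed subset of $U\times V(G,G)$ with infinite projection to $U$. This subset contains an irreducible affine curve on which $\lambda$ is not constant.

In both cases we obtain an irreducible affine curve with coordinate ring $O$, a non-constant function $\varphi\in O$ with values in $U$, and an $O$-family $F=(G,v)$, such that $C(X_{\varphi(z)},F_z)\neq0$ at every point $z$. Here $F_z$ is the value of $F$ on the simple module at $z$. In case (a), $\varphi=x$ and $F=X$. In case (b), $\varphi(z)$ is never an eigenvalue of $F_z$.

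Let $K$ be the cokernel of the $O$-linear map
$$J(k_i,G)\otimes O\to V'(k_i,G)\otimes O,\qquad f\mapsto\partial f+vf-\varphi\,fs.$$
Its fibres are the non-zero spaces $C(X_{\varphi(z)},F_z)$. After shrinking the curve, we may assume that $K$ is free and non-zero.

\medskip
\noindent\emph{Step 3: An indecomposable with many extensions.}
\medskip

Fix a point $z$, with local ring $O_z$, and put $\lambda=\varphi(z)$. For $m\geq2$, let
$$O_m=O_z/(\varphi-\lambda)^m,\qquad L_a=k[x]/(x-\lambda)^a\quad(1\leq a\leq m).$$
Then $\dim O_m=mr$, where $r=\dim O_z/(\varphi-\lambda)$ does not depend on $m$.

The map defining $C_{F(O_m)}$ is $O_m[x]$-linear. Substituting $\varphi$ for $x$ gives a surjection of $k[x]$-modules $C_{F(O_m)}\to K\otimes_OO_m$. On its target, $x-\lambda$ is nilpotent of index exactly $m$. By Step 1, there is a representation $Y$ such that $\ov Y$ is an indecomposable summand of $\ov{F(O_m)}$ and $(x-\lambda)^{m-1}C_Y\neq(x-\lambda)^mC_Y$. By (\ref{E:CM}),
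\begin{equation}\label{E:large}
\dim C(X(L_a),Y)\geq a\quad(1\leq a\leq m),\qquad\hbox{while}\quad\dim Y\leq mrn.
\end{equation}
In case (a), we take $Y=X(L_m)$. In case (b), $\lambda$ is not an eigenvalue of $Y$, because all composition factors of $O_m$ lie at $z$. In both cases, $\lambda\in U$ gives $\ov C(\ov X_\lambda,\ov F_z)=0$. Hence $\ov C(\ov{X(L_a)},\ov Y)=0$, by (\ref{R:devissage}).

\medskip
\noindent\emph{Step 4: The count.}
\medskip

Modulo $V''$, the representations $Y,X(L_1),\dots,X(L_{m-1})$ are indecomposable and pairwise non-isomorphic. Let $\cB$ be the problem which (\ref{L:reduction}) attaches to them and to $V''$. It is not wild. We apply (\ref{P:five}) to $\cB$, with $c$ the point of $Y$ and $e$ the sum of the other idempotents. The first space considered there is the direct sum, over $a<m$, of
$$W_a=V''(X(L_a),Y)\big/\delta\Hom(\ov{X(L_a)},\ov Y).$$

Every morphism $f:\ov{X(L_a)}\to\ov Y$ satisfies $\delta(f^0)=0$. Indeed, by (\ref{E:intertwine}), $f^0$ is $k[x]$-linear in case (a) and zero in case (b). So $\delta(f)\in\delta J(X(L_a),Y)$, and inclusion induces a map $W_a\to C(X(L_a),Y)$. Its cokernel is $\ov C(\ov{X(L_a)},\ov Y)=0$. Thus (\ref{E:large}) gives $\sum_a\dim W_a\geq m(m-1)/2$.

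It remains to bound the nilpotency indices. Fix $\ell$ with $J^\ell=0$. The map $f\mapsto f^0$ takes the radical of $\End(\ov Y)$ to a nilpotent algebra of operators on $Y$, whose $(\dim Y)$-th power is zero. So we may take $p=\ell mrn$.

Similarly, $f\mapsto f^0$ takes the radical of $\End(\bigoplus_a\ov{X(L_a)})$ into that of $\End_{k[x]}(\bigoplus_aL_a)$. Give the basis vector $(x-\lambda)^j$ of $L_a$ the weight $2j-a$. The weights lie between $-m$ and $m$, and a non-invertible map $L_a\to L_b$ sends each basis vector to a combination of vectors of greater weight. So the latter radical has zero $2m$-th power, and we may take $q=2m\ell$.

Now (\ref{P:five}) gives $m(m-1)/2\leq4m\ell(rn+2)$, which is false for large $m$.
\end{proof}

\section{Tame and wild dichotomy}\label{S:dichotomy}

In this section we prove the dichotomy for bimodule problems, and then the easy implications between the notions in (\ref{D:types}).

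\medskip
\noindent{\bf Proof of Theorem (\ref{T:bimodule}).}
We construct the required families by induction on $\dim V(G,G)$, for all non-wild problems $\cA$ and all graded spaces $G$ at once. If $V(G,G)=0$, there is only one representation on $G$.

Otherwise, apply (\ref{L:reduction}) with $V'=V$ to the representations $(k_i,0)$ with $G_i\neq0$. This deletes the other points without changing $V(G,G)$, so we may assume that all $G_i$ are non-zero. Choose a maximal proper subbimodule $V'$ of $V$. Simple bimodules are one-dimensional and annihilated by $J$, so $V=ks\oplus V'$ with $s\in e_jVe_i$. We have $\dim V'(G,G)<\dim V(G,G)$. For an indecomposable $M$ on $G$, write $v_M\equiv s\otimes T$ modulo $V'$, where $T:G_i\to G_j$.

\medskip
\noindent\emph{Case 1: $\partial(A)\not\subseteq V'$.}
There is some $a\in e_jJe_i$ with $\partial a\equiv s$ modulo $V'$. Transport along $1+a\otimes T$ makes $v_M$ zero modulo $V'$. So $\ov M$ is a direct sum of representations $(k_b,0)$.

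\medskip
\noindent\emph{Case 2: $\partial(A)\subseteq V'$ and $i\neq j$.}
Choosing bases adapted to $T$, we see that $\ov M$ is a direct sum of representations $(k_b,0)$ and copies of $(k_i\oplus k_j,s\otimes1)$.

\medskip
\noindent\emph{Case 3: $\partial(A)\subseteq V'$ and $i=j$.}
Let $n=\dim G$. By (\ref{P:generic}), the set $\Sigma$ of scalars which are not $n$-regular is finite. If $M$ has an eigenvalue outside $\Sigma$, then (\ref{L:split}) gives $M\cong X(L)$, and $X$ is an embedding. We set these $M$ aside. For the others, the Jordan form of $T$ shows that $\ov M$ is a direct sum of representations $(k_b,0)$ and of images of $X(k[x]/(x-\lambda)^a)$ with $\lambda\in\Sigma$ and $a\leq n$.

\medskip
In each case, the images $\ov M$ of the remaining $M$ involve only finitely many indecomposable summands, up to isomorphism. Lift these to $\cA$ and form the non-wild problem $\cB$ of (\ref{L:reduction}). Each remaining $M$ is isomorphic to $\Phi(H)$, for an indecomposable $H$ with $M_H\cong G$ as graded spaces. There are finitely many such graded spaces $H$ up to isomorphism. For each of them, the space of $\cB$-structures has dimension $\dim V'(G,G)$, so the induction hypothesis provides finitely many families for $\cB$. Their images under $\Phi$, together with $X$ in Case 3, are as required.
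\hfill$\square$
\medskip

The next lemma is standard.

\begin{lemma}\label{L:exclusive}
A strictly tame category $\cC$ is tame, and a tame one is not wild.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a rational algebra. Make the free right module $\Gamma^a$ a bimodule by letting $x$ act on the left as the Jordan block with diagonal entry $x$. Every indecomposable $\Gamma$-module of dimension $a$ is isomorphic to $\Gamma^a\otimes_\Gamma L$ with $L$ simple. So the first claim follows on replacing each $Z_j$ by the bimodules $Z_j\otimes_{\Gamma_j}\Gamma_j^a$, for $1\leq a\leq d$.

Suppose that $\cC$ is tame and also wild, by means of a bimodule $Z$ of rank $d$. The one-dimensional $k\langle x,y\rangle$-modules give pairwise non-isomorphic $d$-dimensional indecomposables $Z(u)\in\cC$, for $u\in k^2$. Consider the finitely many bimodules $Z_j$ of rank $d$ provided by tameness, and write $Z_j(\lambda)$ for their values on simple modules. The set
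$$P_j=\{(u,\lambda)\mid Z(u)\cong Z_j(\lambda)\}\subseteq k^2\times k$$
is the projection of a locally closed subset of $k^2\times k\times\mathrm{GL}_d(k)$. By Chevalley's theorem it is constructible. It projects injectively to $k$, so $\dim P_j\leq1$. But the projections of the $P_j$ cover a cofinite subset of $k^2$, a contradiction.
\end{proof}

\section{The case of homological systems}\label{S:systems}

In this section we prove (\ref{T:main}). Fix a homological system for $\Lambda$ and a minimal $\sim$-class $\Omega\subseteq\cP$. Put $D=\bigoplus_{i\in\Omega}\Delta_i$, and write $\add D$ for the category of direct sums of the $\Delta_i$ with $i\in\Omega$. The $\Delta_j$ with $j\notin\Omega$ form a smaller homological system, whose category of filtered modules we denote by $\cF'$. We allow the empty system, whose category is zero.

\begin{lemma}\label{L:canonical}
We have $\Hom_\Lambda(\cF',D)=0$, and each $M\in\cF(\Delta)$ has a submodule $M'\in\cF'$ with $M/M'\in\add D$. Moreover, $\cF(\Delta)$ is closed under direct summands.
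\end{lemma}

\begin{proof}
The minimality of $\Omega$ gives $\Hom_\Lambda(\Delta_j,D)=0$ for $j\notin\Omega$, and $\Ext^1_\Lambda(\Delta_j,D)=0$ for all $j$. The first claim follows.

We construct $M'$ by induction on the length of a filtration. Let $M/N\cong\Delta_j$, with $N'\subseteq N$ already constructed. Then $M/N'\cong(N/N')\oplus\Delta_j$. Take $M'=N'$ if $j\in\Omega$, and take the preimage of the summand $\Delta_j$ otherwise.

Finally, $M'$ is the intersection of the kernels of all maps $M\to D$, so it is compatible with direct sum decompositions of $M$. Closure under summands follows by induction on $|\cP|$.
\end{proof}

Let $Y=Y_1\oplus\dots\oplus Y_t$ be a sum of pairwise non-isomorphic indecomposables of $\cF'$. Consider the bimodule problem $\cA_Y$ given by
$$A=\End_\Lambda(D)\times\End_\Lambda(Y),\qquad V=\Ext^1_\Lambda(D,Y),\qquad\partial=0.$$
Here $A$ acts on the left through $\End_\Lambda(Y)$ and on the right through $\End_\Lambda(D)$. The points correspond to the summands $\Delta_i$ and $Y_a$.

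For a graded space $G$, put $D_G=\bigoplus_i\Delta_i\otimes_kG_i$ and $Y_G=\bigoplus_aY_a\otimes_kG_a$. Then $V(G,H)=\Ext^1_\Lambda(D_G,Y_H)$. So a representation $N$ of $\cA_Y$ is the class of an extension
$$0\to Y_N\to E(N)\to D_N\to0,$$
and a morphism is a pair of maps between the end terms which is compatible with the classes. Notice that $E(N)\in\cF(\Delta)$ and $\dim N\leq\dim E(N)$.

\begin{lemma}\label{L:realize}
\begin{enumerate}
\item $E(N)\cong E(N')$ iff $N\cong N'$, and $E(N)$ is indecomposable iff $N$ is.
\item For each $R$-family $F$ of $\cA_Y$, there is a $\Lambda$-$R$-bimodule $Z$, free of finite rank over $R$, with $Z\otimes_RL\cong E(F(L))$ for all $L\in R\md$.
\end{enumerate}
Consequently, if $F$ is an embedding, so is $Z\otimes_R-:R\md\to\cF(\Delta)$.
\end{lemma}

\begin{proof}
Since $\Hom_\Lambda(Y,D)=0$, each map $E(N)\to E(N')$ induces maps of the end terms, hence a morphism $N\to N'$. Every morphism arises in this way, and the map is invertible iff the morphism is. The kernel of the surjection $\End_\Lambda(E(N))\to\End(N)$ has square zero. This proves 1.

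For 2, let $F$ be given by $\sum_jv_j\otimes r_j\in\Ext^1_\Lambda(D_G,Y_G)\otimes R$. Represent each $v_j$ by a cocycle, that is, a linear map $\zeta_j:\Lambda\to\Hom_k(D_G,Y_G)$ with $\zeta_j(bb')=b\zeta_j(b')+\zeta_j(b)b'$. Put $Z=(Y_G\oplus D_G)\otimes_kR$. For $b\in\Lambda$, $y\in Y_G$, $u\in D_G$ and $r\in R$, define
$$b(y\otimes r)=by\otimes r,\qquad b(u\otimes r)=bu\otimes r+\sum_j\zeta_j(b)(u)\otimes r_jr.$$
Then $Z$ is a bimodule, and $Z\otimes_RL$ is the extension of $D_G\otimes L$ by $Y_G\otimes L$ with cocycle $\sum_j\zeta_j\otimes r_j$. This is $E(F(L))$.
\end{proof}

\begin{proposition}\label{P:finite}
If $\cF(\Delta)$ is not wild, then, for each $n$, only finitely many isomorphism classes of indecomposables $N\in\cF'$ satisfy $\dim N\leq n$ and $\Ext^1_\Lambda(D,N)\neq0$.
\end{proposition}

\begin{proof}
Fix $i\in\Omega$. Let $Y_1,\dots,Y_t\in\cF'$ be pairwise non-isomorphic indecomposables of dimension at most $n$ with $\Ext^1_\Lambda(\Delta_i,Y_a)\neq0$, and let $Y$ be their sum. By (\ref{L:realize}), the problem $\cA_Y$ is not wild.

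Apply (\ref{P:five}) with $c$ the point of $\Delta_i$ and $e=1_Y$. We may take $p=\dim\Delta_i$ and, by the Harada--Sai lemma, $q=2^n$. Since $\partial=0$, we obtain
$$t\leq\dim\Ext^1_\Lambda(\Delta_i,Y)\leq4(\dim\Delta_i+2^n).$$
As $\Omega$ is finite, the statement follows.
\end{proof}

\noindent{\bf Proof of Theorem (\ref{T:main}).}
By (\ref{L:exclusive}), it suffices to show that if $\cF(\Delta)$ is not wild, then it is strictly tame with all $\Gamma_j=k[x]$. We use induction on $|\cP|$, the empty system being trivial. The subcategory $\cF'$ is not wild, so the claim holds for it.

Fix a dimension $d$. By (\ref{P:finite}), we can form the sum $Y$ of representatives of all indecomposables $N\in\cF'$ with $\dim N\leq d$ and $\Ext^1_\Lambda(D,N)\neq0$. The problem $\cA_Y$ is not wild, by (\ref{L:realize}), so it is strictly tame, by (\ref{T:bimodule}).

Let $M\in\cF(\Delta)$ be indecomposable of dimension $d$, and take $M'$ as in (\ref{L:canonical}). Write $M'=M_1\oplus M_2$, where $M_1$ is a direct sum of copies of the summands of $Y$ and $\Ext^1_\Lambda(D,M_2)=0$. The class of the extension $0\to M'\to M\to M/M'\to0$ has zero component in $\Ext^1_\Lambda(M/M',M_2)$, so $M_2$ is a direct summand of $M$. Hence there are two possibilities:
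\begin{enumerate}
\item $M=M_2$ belongs to $\cF'$;
\item $M_2=0$, and $M\cong E(N)$ for an indecomposable representation $N$ of $\cA_Y$ with $\dim N\leq d$.
\end{enumerate}
Almost every module of the first kind is covered by the finitely many $\Lambda$-$k[x]$-bimodules given by the induction hypothesis. Almost every module of the second kind is covered by the bimodules which (\ref{L:realize}) attaches to the finitely many families of $\cA_Y$ needed in dimensions at most $d$. All these bimodules are free of finite rank over $k[x]$ and define embeddings into $\cF(\Delta)$. So $\cF(\Delta)$ is strictly tame.
\hfill$\square$

\end{document}
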